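\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}

\title{\bf Near-Feasible Equilibria in Schelling Games on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Schelling game, agents of $k$ types occupy the nodes of a graph. Some are stubborn, and the others jump to empty nodes to increase the fraction of their neighbors who share their type. Equilibria may fail to exist even on trees, and deciding existence is NP-complete. We show that on bounded-degree graphs with small separators both obstacles disappear after a negligible change of the population. For fixed $k$, every game on an $n$-node planar graph of bounded degree has an \emph{exact} equilibrium once $O(\sqrt n)$ agents are removed, and this equilibrium can be computed in polynomial time. On trees of bounded degree, $O(\log n)$ removals suffice. On arbitrary graphs, we show that approximate equilibria always exist, with an error that vanishes as neighborhoods grow. However, finding one is PPAD-hard with only seven types, even if the population may be changed by a constant fraction. The results on graphs with small separators extend to swap games and to other utility functions.
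\end{abstract}

\section{Introduction}\label{sec:intro}
A city contains households that will stay where they are whatever happens, and households that will move as soon as a more congenial neighborhood has a vacancy. Each move changes two neighborhoods and may set off further moves. Schelling \cite{S69,S71} used a checkerboard version of this process to explain how segregation can arise from individual choices. Its random variants have since been analyzed rigorously on the line and in the plane \cite{BIKK12,IKLZ17}.

Chauhan et al.\ \cite{CLM18} and Elkind et al.\ \cite{EGISV19} recast the process as a game on a graph, called the \emph{topology}. The first question about such a game is whether it has a stable outcome, and the answers so far have been mostly negative. Elkind et al.\ showed that an equilibrium always exists on stars and on graphs of maximum degree two, that it may fail to exist on a tree of maximum degree four, and that deciding existence is NP-complete. The problem remains hard without stubborn agents \cite{KBFN24}, and improving moves can cycle on regular graphs \cite{E19}. The question of which topologies guarantee stability was raised in \cite{EGISV19}, and again for related models in \cite{A21,FLMS23}. To our knowledge, no existence guarantee in the presence of stubborn agents is known for planar graphs, grids, or even trees of bounded degree.

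\subsection{Our contribution}
The negative results assume that the number of agents of each type is prescribed exactly, which is never the case in a city. We therefore ask how much the population has to change for an equilibrium to exist. We leave the topology, the stubborn agents, the utilities and the notion of equilibrium untouched.

Our main result (Theorem~\ref{thm:main}) is that \emph{the required change is controlled by the separators of the topology}. Let the topology have $n$ nodes, and fix the number of types and the maximum degree. Then removing $O(\sqrt n)$ strategic agents suffices on planar graphs, on graphs excluding a fixed minor, and on Schelling's checkerboard with any fixed viewing radius. Removing $O(\log n)$ suffices on graphs of bounded treewidth, and removing $o(n)$ suffices on every class with sublinear separators. No remaining agent has any profitable move. The stubborn agents may be placed arbitrarily, which is the source of the difficulty: without them, one could wall the types off from one another with empty nodes.

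The proof rests on the following observation. Give each type an aspiration level, and let agents enter and leave the city according to whether a node meets that level. For fixed levels this is a potential game. What is not governed by a potential is the choice of the $k$ levels that produce the right population. We choose them by a fixed-point argument, and use separators to patch several stable configurations into one. The seams can then be repaired exactly, because distinct utilities are well separated.

The paper is organized as follows. Section~\ref{sec:model} defines the model. Section~\ref{sec:existence} proves the main result and shows that it must depend on the degree. It also treats unbounded degrees: every game on a planar graph is stable outside a sublinear set of nodes, and every game on any graph has an approximate equilibrium whose error vanishes as neighborhoods grow. In Section~\ref{sec:complexity}, we show that the equilibria of the main result can be computed in polynomial time for fixed $k$. In contrast, on general topologies the choice of just seven aspiration levels can encode any problem in PPAD. Section~\ref{sec:variants} considers other utility functions and swap games.

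We do not characterize the topologies that guarantee an equilibrium for every exact population. That question remains open.

\subsection{Other related work}
Further existence results are known for special cases, mostly without stubborn agents: for example, swap games on almost regular graphs \cite{BBLM22} and certain jump games on grids \cite{KKV23}. Alimi et al.\ \cite{Al26} recently found a potential for games in which the neighborhoods are disjoint. In a similar spirit to ours, Anastos et al.\ \cite{ACKK24} showed that large regular graphs have friendly partitions up to a few exceptional vertices.

We borrow the term \emph{near-feasible} from Nguyen and Vohra \cite{NV18}, who restore stability in matching markets with couples by perturbing capacities. Our potential is the usual one for symmetric additive utilities \cite{BJ02,EGISV19}. The patching argument combines the Shapley--Folkman idea \cite{St69} with iterated rounding \cite{BF81}. Our approximate equilibria are obtained by rounding a nonatomic equilibrium, a standard approach to large games \cite{Sc73,AS13}. The hardness proof starts from the two-dimensional fixed-point problem of Chen and Deng \cite{CD09}, as does Mehta's proof for games of constant rank \cite{M14}. It uses the averaging technique of Daskalakis et al.\ \cite{DGP09}, and a family of switches modeled on Preisach's description of hysteresis \cite{P35}.

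\section{The Model}\label{sec:model}
A \emph{$k$-typed Schelling game} is played on an undirected graph $G=(V,E)$ with $n=|V|$ nodes. Each agent has a type in $[k]=\{1,\dots,k\}$. Agents of the same type are \emph{friends}, and agents of different types are \emph{enemies}. The \emph{stubborn} agents occupy fixed, distinct nodes. The remaining nodes are \emph{free}, and we denote their set by $U$. The \emph{population} is a vector $p=(p_1,\dots,p_k)$ with $\sum_tp_t<|U|$, where $p_t$ is the number of \emph{strategic} agents of type $t$.

A \emph{configuration} is a map $x\colon U\to\{0,1,\dots,k\}$. Here $x_v=t\ge1$ means that a strategic agent of type $t$ occupies $v$, and $x_v=0$ means that $v$ is empty. Let $N_t(x)$ be the number of strategic agents of type $t$ in $x$, and let $N(x)=(N_1(x),\dots,N_k(x))$. An \emph{assignment} is a configuration with $N(x)=p$.

For $v\in U$, let $f_t(v,x)$ and $e_t(v,x)$ be the numbers of neighbors of $v$ that are occupied by agents of type $t$ and by agents of other types, respectively. Stubborn agents are included in these counts. The utility of a strategic agent of type $t$ at $v$ is
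\[
h_t(v,x)=\frac{f_t(v,x)}{f_t(v,x)+e_t(v,x)},
\]
which is taken to be $0$ if $f_t(v,x)=0$. She may jump to any empty node $z$. If $z$ is not adjacent to $v$, her new utility is $h_t(z,x)$. Otherwise $z$ loses her as a neighbor. In either case,
\begin{equation}\label{eq:jump}
h_t(z,x)-\tfrac1m\ \le\ \text{her new utility}\ \le\ h_t(z,x),
\end{equation}
where $m$ is the number of occupied neighbors of $z$ in $x$ (the lower bound is needed only for $m\ge1$).

A configuration $x$ is an \emph{equilibrium} if no jump increases the utility of the agent who makes it. In other words, it is a pure Nash equilibrium of the game with population $N(x)$. It is an \emph{$\eps$-equilibrium} if no jump increases her utility by more than $\eps$.

Let $s$ be a nondecreasing integer-valued function. We say that $G$ is \emph{$s$-separable} if every set of $m\ge2$ nodes can be partitioned into sets $A$, $B$, $C$ such that $|A|,|B|\le 2m/3$, $|C|\le s(m)$, and no edge joins $A$ to $B$. We call $C$ a \emph{separator}, and write
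\[
\sigma=1+\sum_{j\ge0:\ (2/3)^jn\ge2}s\big((2/3)^jn\big).
\]
We have $\sigma=O(\sqrt n)$ for planar graphs \cite{LT79}, for graphs excluding a fixed minor \cite{AST90}, and for checkerboards with a fixed viewing radius \cite{MTTV97}. We have $\sigma=O(\log n)$ for graphs of bounded treewidth, and $\sigma=o(n)$ whenever $s(m)=o(m)$.

\section{Existence of Equilibria}\label{sec:existence}
We begin with our main result.

\begin{theorem}\label{thm:main}
Consider a $k$-typed Schelling game whose topology is $s$-separable and whose free nodes have degree at most $\Delta\ge1$. Let $D=27k\Delta^3\sigma$.
\begin{enumerate}
\item[(a)] There is an equilibrium $x$ with $\|N(x)-p\|_1\le D$, such that $N_t(x)=0$ whenever $p_t=0$.
\item[(b)] One can remove at most $(k+1)D$ strategic agents so that the remaining game has an equilibrium.
\end{enumerate}
\end{theorem}

In proving (a) we may assume that $p_t>0$ for all $t\in[k]$. Indeed, we simply never place an agent of a type with $p_t=0$. The stubborn members of such a type are then enemies of all strategic agents, and $k$ only decreases.

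Let $\lambda=1/(3\Delta)$ and $L=2\Delta+3$. A vector $\xi\in[0,L]^k$ determines, for each type $t$, a weight and an entry fee
\[
w_t=\min\{\xi_t,\ \Delta+1\},\qquad c_t=2\lambda-\max\{0,\ \xi_t-\Delta-1\}.
\]
Thus, as $\xi_t$ grows, friends first become more valuable, and then the fee turns into a subsidy. The \emph{gain} of type $t$ at a free node $v$ is
\[
g_t(v,x)=w_tf_t(v,x)-e_t(v,x)-c_t.
\]
An edge with at least one free endpoint has \emph{value} $w_t$ if it joins two agents of type $t$, value $-1$ if it joins two enemies, and value $0$ otherwise. Let $\Phi_\xi(x)$ be the total value of these edges minus $\sum_tc_tN_t(x)$. Adding an agent of type $t$ at an empty node $v$ increases $\Phi_\xi$ by exactly $g_t(v,x)$, and removing her decreases it by the same amount.

We say that $x$ is \emph{$\xi$-stable} if $g_t(z,x)\le\lambda$ for every empty node $z$ and every $t$, and $g_t(v,x)\ge-\lambda$ whenever $x_v=t$. The proof of Theorem~\ref{thm:main} uses three lemmas. The first shows that the slack $\lambda$ is harmless.

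\begin{lemma}\label{lem:stable}
Let $x$ be $\xi$-stable. Then
(i) $x$ is an equilibrium;
(ii) if $\xi_t=0$, then $N_t(x)=0$;
(iii) if $\xi_t=L$ for some $t$, then no node is empty.
\end{lemma}

\begin{proof}
For (i), suppose that an agent of type $t$ at $v$ gains by jumping to $z$. Write $f,e$ for $f_t(v,x),e_t(v,x)$ and $f',e'$ for $f_t(z,x),e_t(z,x)$. By \eqref{eq:jump} we have $h_t(z,x)>h_t(v,x)$, so $f'\ge1$.

If $\xi_t>\Delta+1$, then $g_t(z,x)\ge(\Delta+1)-(\Delta-1)-2\lambda>\lambda$, a contradiction. Otherwise $c_t=2\lambda$, and stability gives
\[
w_tf-e\ge\lambda,\qquad w_tf'-e'\le3\lambda.
\]
In particular, $f\ge1$. The inequality $h_t(z,x)>h_t(v,x)$ now says that the integer $fe'-f'e$ is negative. Hence
\[
-1\ \ge\ fe'-f'e\ =\ f'(w_tf-e)-f(w_tf'-e')\ \ge\ \lambda f'-3\lambda f\ >\ -3\lambda\Delta=-1,
\]
which is again a contradiction.

For (ii), all gains of type $t$ are at most $-2\lambda<-\lambda$. For (iii), all gains of type $t$ are at least $-\Delta+(\Delta+2-2\lambda)>\lambda$.
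\end{proof}

Let $\eta=1/(6\Delta n)$, and let $\Gamma$ be the set of points of $[0,L]^k$ whose coordinates are multiples of $\eta$. Fix the standard triangulation of $[0,L]^k$ with vertex set $\Gamma$, in which every cell of the grid is cut into $k!$ simplices. At most $\Delta n$ edges have a free endpoint. So, if $\xi$ and $\xi'$ are vertices of one simplex, then for every $x$,
\begin{equation}\label{eq:lip}
|\Phi_\xi(x)-\Phi_{\xi'}(x)|\le(\Delta n+n)\eta\le\tfrac13.
\end{equation}
A \emph{table} specifies a $\xi$-stable configuration $x(\xi)$ for every $\xi\in\Gamma$. The second lemma shows that every table contains neighboring entries that have the right population on average.

\begin{lemma}\label{lem:fixed}
For every table there are a simplex with vertices $\xi^0,\dots,\xi^k$ and a probability vector $\alpha$ such that $\sum_j\alpha_jN(x(\xi^j))=p$.
\end{lemma}

\begin{proof}
Extend the map $\xi\mapsto N(x(\xi))$ linearly over each simplex, obtaining a continuous map $\bar N\colon[0,L]^k\to\mathbb R^k$. By Lemma~\ref{lem:stable}, we have $\bar N_t=0$ on the face $\xi_t=0$, and $\sum_r\bar N_r=|U|$ on each face $\xi_t=L$. By Brouwer's theorem, some point $\xi$ equals the projection of $\xi+p-\bar N(\xi)$ onto the cube.

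If $\bar N_t(\xi)>p_t$, then $\xi_t=0$ and so $\bar N_t(\xi)=0$, which is impossible. Thus $\bar N(\xi)\le p$ in every coordinate. If $\bar N_t(\xi)<p_t$, then $\xi_t=L$ and so $\sum_r\bar N_r(\xi)=|U|>\sum_rp_r$, which is also impossible. Hence $\bar N(\xi)=p$.
\end{proof}

The third lemma turns such an average into a single configuration. This is the only place where we use separators.

\begin{lemma}\label{lem:patch}
Let $\xi\in[0,L]^k$, let $x^0,\dots,x^k$ be configurations, and let $\alpha$ be a probability vector with $\sum_j\alpha_jN(x^j)=p$. Then there is a configuration $y$ with
\[
\|N(y)-p\|_1\le2k\qquad\text{and}\qquad\Phi_\xi(y)\ge\sum_j\alpha_j\Phi_\xi(x^j)-7k\Delta^2\sigma.
\]
\end{lemma}

\begin{proof}
Write $\Phi_\xi(x)=\sum_{v\in U}\phi_v(x)$, where the \emph{share} $\phi_v(x)$ consists of half the value of each edge from $v$ to a free node, the whole value of each edge from $v$ to a stubborn agent, and the term $-c_t$ if $x_v=t\ge1$. Edge values lie in $[-1,\Delta+1]$, so each share ranges over an interval of length at most $\Delta^2+3\Delta+3\le7\Delta^2$.

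We maintain a partition of $U$ into blocks, together with a probability vector $\alpha^P$ for each block $P$, such that
\begin{align}
\sum_P\sum_j\alpha^P_j\,|\{v\in P:x^j_v=t\}|&=p_t\quad\text{for all }t\in[k],\label{eq:count}\\
\sum_P\sum_j\alpha^P_j\sum_{v\in P}\phi_v(x^j)&\ge\sum_j\alpha_j\Phi_\xi(x^j).\label{eq:value}
\end{align}
Initially there is one block $U$, with vector $\alpha$. A block is \emph{decided} if its vector is a unit vector. As long as some undecided block has at least two nodes, we perform a round with two steps.
\begin{itemize}
\item Partition each undecided block with at least two nodes into $A$, $B$ and a separator $C$. Replace it by $A$, $B$ and the singletons of $C$, omitting empty sets. The new blocks inherit its vector, so \eqref{eq:count} and \eqref{eq:value} still hold.
\item Keep the vectors of the decided blocks fixed. Choose the other vectors to maximize the left-hand side of \eqref{eq:value} subject to \eqref{eq:count}, taking a vertex solution of this linear program.
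\end{itemize}
If the program involves $b$ blocks, it has $b+k$ equality constraints. So a vertex has at most $b+k$ positive variables, and at most $k$ blocks remain undecided. After $j$ rounds, every undecided block is a singleton or has at most $(2/3)^jn$ nodes. Hence the process ends, and all the separators together contain at most $k(\sigma-1)$ nodes.

At the end, choose for each block $P$ an index $j(P)$ in the support of $\alpha^P$, and let $y$ agree with $x^{j(P)}$ on $P$. This choice matters only for the undecided blocks, which are at most $k$ singletons. Therefore $\|N(y)-p\|_1\le2k$, and
\[
\sum_P\sum_{v\in P}\phi_v(x^{j(P)})\ge\sum_j\alpha_j\Phi_\xi(x^j)-7k\Delta^2.
\]
The left-hand side differs from $\Phi_\xi(y)$ only in the contributions of edges between different blocks. Each such edge has an endpoint in a separator, so there are at most $k\Delta(\sigma-1)$ of them. Each accounts for a difference of at most $\Delta+2\le3\Delta$. The bound follows.
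\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \emph{local search} on a function of configurations, we mean adding or removing one strategic agent at a time for as long as this increases the function. Construct a table by running local search on $\Phi_\xi$ for each $\xi\in\Gamma$. Then repeat the following steps.
\begin{enumerate}
\item Take $\xi^0,\dots,\xi^k$ and $\alpha$ from Lemma~\ref{lem:fixed}. Let $\xi$ be the vertex $\xi^j$ for which $\Phi_{\xi^j}(x(\xi^j))$ is smallest.
\item Apply Lemma~\ref{lem:patch} to $\xi$ and $x(\xi^0),\dots,x(\xi^k)$, obtaining $y$.
\item Starting from $y$, run local search on $\Psi(x)=\Phi_\xi(x)-\lambda\|N(x)-p\|_1$, obtaining $y'$.
\item If $\|N(y')-p\|_1\le D$, output $y'$. Otherwise replace the table entry $x(\xi)$ by $y'$.
\end{enumerate}
Adding or removing one agent changes the penalty term of $\Psi$ by $\lambda$. Hence $y'$ is $\xi$-stable. So step~4 preserves the definition of a table, and by Lemma~\ref{lem:stable} any output is an equilibrium.

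It remains to show that the procedure stops. By \eqref{eq:lip} and the choice of $\xi$, we have $\Phi_\xi(x(\xi^j))\ge\Phi_\xi(x(\xi))-\frac13$ for all $j$. Therefore
\[
\Phi_\xi(y')-\lambda\|N(y')-p\|_1\ \ge\ \Psi(y)\ \ge\ \Phi_\xi(x(\xi))-\tfrac13-7k\Delta^2\sigma-2k\lambda\ \ge\ \Phi_\xi(x(\xi))-8k\Delta^2\sigma.
\]
If $y'$ is not output, then $\lambda\|N(y')-p\|_1>\lambda D=9k\Delta^2\sigma$, and so $\Phi_\xi(y')>\Phi_\xi(x(\xi))+1$. Since $|\Phi_\xi|=O(\Delta^2n)$, each entry of the table is replaced $O(\Delta^2n)$ times. This proves (a).

For (b), apply (a) to the population $p'_t=\max\{0,p_t-D\}$. The resulting equilibrium $x$ satisfies $N_t(x)\le p_t$ for all $t$, and $\|N(x)-p\|_1\le kD+D$.
\end{proof}

Some dependence on the degree is unavoidable, even on trees.

\begin{theorem}\label{thm:hub}
For every $d\ge1$ there is a $2$-typed game on a tree with $2d+6$ nodes and $d+1$ strategic agents that has no equilibrium unless at least $d$ of them are removed.
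\end{theorem}

\begin{proof}
All strategic agents are red. A free node $v$ is adjacent to $d$ free leaves, to $d+2$ stubborn blue agents, and to one stubborn red agent. A further free node $z$ is adjacent to this red agent and to one new stubborn blue agent. Suppose that an equilibrium has between $2$ and $d+1$ strategic agents.

If $v$ is empty, then some agent is at a free leaf. She has utility $0$ and gains by jumping to $v$. So $v$ is occupied, by an agent with utility at most $\frac{d+1}{2d+3}<\frac12$. As $z$ offers utility $\frac12$, it is occupied too. But then some free leaf is empty, and the agent at $z$ obtains utility $1$ by jumping there.
\end{proof}

Nevertheless, for arbitrary degrees the instability can be confined to a small part of the topology, with no change in the population.

\begin{corollary}\label{cor:exceptions}
Every $k$-typed Schelling game on a planar graph, or on a graph excluding a fixed minor, has an assignment and a set $X$ of $O(kn^{9/10})$ nodes such that every profitable jump starts or ends in $X$.
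\end{corollary}

\begin{proof}
Let $\Delta=\lceil n^{1/10}\rceil$, and let $Y$ be the set of free nodes of degree greater than $\Delta$. The graph has $O(n)$ edges, so $|Y|=O(n^{9/10})$. Take any assignment, make its agents in $Y$ stubborn, and delete its empty nodes in $Y$. If no empty node remains, we may take $X=Y$.

Otherwise, apply Theorem~\ref{thm:main}(a) to the resulting game, and restore the population by changing at most $D=O(k\Delta^3\sqrt n)$ nodes outside $Y$. Let $X$ consist of $Y$, the changed nodes, and their neighbors. The other free nodes and their neighborhoods are as in the equilibrium, so no jump between them is profitable. Finally, $|X|\le|Y|+(\Delta+1)D=O(kn^{9/10})$.
\end{proof}

Without any assumption on the topology, we can guarantee approximate stability for the exact population.

\begin{theorem}\label{thm:approx}
There is an absolute constant $C$ such that every $k$-typed Schelling game has an assignment with the following property. If $v$ and $z$ both have at least $m\ge1$ occupied neighbors, then a jump from $v$ to $z$ increases the utility of the agent by at most $C\sqrt{(\ln n)/m}$.
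\end{theorem}

\begin{proof}
We may assume that $k\le n$. Let $p_0=|U|-\sum_{t\ge1}p_t$. Let $\mathcal P$ be the polytope of nonnegative matrices $(y_{v,t})$, with $v\in U$ and $0\le t\le k$, whose row sums are $1$ and whose column sums are $p_0,\dots,p_k$. For $t\ge1$, let $F_t(v,y)$ be the number of stubborn neighbors of $v$ of type $t$, plus the sum of $y_{u,t}$ over the free neighbors $u$ of $v$. Put
\[
M(v,y)=\sum_{t\ge1}F_t(v,y),\qquad H_t(v,y)=\frac{F_t(v,y)}{\max\{1,M(v,y)\}}.
\]
These functions are continuous. By Kakutani's theorem, some $y\in\mathcal P$ maximizes $\sum_v\sum_{t\ge1}y'_{v,t}H_t(v,y)$ over $y'\in\mathcal P$. Then
\begin{equation}\label{eq:frac}
y_{v,t}>0\ \text{ and }\ y_{z,0}>0\quad\Longrightarrow\quad H_t(v,y)\ge H_t(z,y),
\end{equation}
since otherwise we could move some mass of type $t$ from $v$ to $z$.

The dependent rounding theorem of Gandhi et al.\ \cite{GKPS06} gives a random $0/1$ matrix with expectation $y$ and the same integral row and column sums. Moreover, for any set of entries in one column and any $a\in\{0,1\}$, the probability that they all equal $a$ is at most the product of the individual probabilities. This matrix is an assignment $x$, and Chernoff bounds apply to sums of entries in one column, and to sums of their complements \cite{PS97}.

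Let $\ell=\ln n$, and let $m(v)$ be the number of occupied neighbors of $v$ in $x$, which is determined by column $0$. By a union bound, with positive probability
\[
|f_t(v,x)-F_t(v,y)|,\ \ |m(v)-M(v,y)|\ =\ O\big(\sqrt{M(v,y)\,\ell}+\ell\big)\qquad\text{for all $v$ and $t$}.
\]
If $m(v)\ge C'\ell$ for a large enough constant $C'$, then $m(v)/2\le M(v,y)\le2m(v)$, and consequently $|h_t(v,x)-H_t(v,y)|=O(\sqrt{\ell/m(v)})$. Together with \eqref{eq:jump} and \eqref{eq:frac}, this proves the claim for $m\ge C'\ell$. For smaller $m$ it is trivial, provided that $C^2\ge C'$.
\end{proof}

\section{Computational Complexity}\label{sec:complexity}
Deciding whether the exact population admits an equilibrium is NP-complete for two types \cite{EGISV19}. The equilibria of Theorem~\ref{thm:main}, however, are easy to find, because its proof never maximizes the potential globally.

\begin{theorem}\label{thm:algorithm}
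Suppose that separators of size $s(m)$ can be found in polynomial time, as is the case for planar graphs, graphs excluding a fixed minor, and graphs of bounded treewidth. Then the equilibria in Theorem~\ref{thm:main} can be computed in time $n^{O(k)}$.
\end{theorem}

\begin{proof}
We may assume that $k,\Delta\le n$. The triangulation has $n^{O(k)}$ vertices and simplices, so the procedure makes $n^{O(k)}$ iterations. Step~1 solves one linear program for each simplex. Step~2 takes $O(\log n)$ rounds, each of which finds at most $k$ separators and solves a linear program with coefficients of $O(\log n)$ bits. Finally, for $\xi\in\Gamma$ the values of $\Phi_\xi$ and $\Psi$ are multiples of $\eta$ of absolute value $O(\Delta^2n)$. Hence every local search takes polynomially many steps.
\end{proof}

We next turn to general topologies. Call a game \emph{thick} if every free node is adjacent to at least $\sqrt n$ stubborn agents. By Theorem~\ref{thm:approx}, every sufficiently large thick game has an assignment that is an $n^{-1/5}$-equilibrium. In view of Theorem~\ref{thm:algorithm}, one might expect to find it efficiently when $k$ is fixed. This is not possible unless all problems in PPAD are easy.

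\begin{theorem}\label{thm:ppad}
Given a sufficiently large thick $7$-typed Schelling game, it is {\em PPAD}-hard to find an assignment that is an $n^{-1/5}$-equilibrium. This remains true even if the number of strategic agents of each type may be changed by up to $4\%$.
\end{theorem}

We reduce from the $d$-dimensional {\sc StrongSperner} problem. An instance is a circuit computing a labeling $\chi\colon\{0,\dots,Q-1\}^d\to\{0,1\}^d$ such that $\chi_t(q)=0$ if $q_t=0$, and $\chi_t(q)=1$ if $q_t=Q-1$. Coordinates are written in binary. A solution is a set of points of $\ell_\infty$-diameter at most $1$ on which none of $\chi_1,\dots,\chi_d$ is constant. The problem is PPAD-hard for $d=2$ \cite{CD09}; see \cite{DSZ21,DFHM24} for this formulation. We need a version with shallow circuits, which we prove in the appendix.

\begin{lemma}\label{lem:shallow}
{\sc StrongSperner} is {\em PPAD}-hard for $d=7$, even if $Q=3^b$ for an integer $b$, and the circuit has fan-in two and depth logarithmic in the size of the instance.
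\end{lemma}

We represent each coordinate in the reflected ternary Gray code. For $\delta\in\{0,1,2\}^b$, let $\pi(\delta)=\sum_j\tilde\delta_j3^{b-j}$, where $\tilde\delta_j=\delta_j$ if an even number of $\delta_1,\dots,\delta_{j-1}$ are equal to $1$, and $\tilde\delta_j=2-\delta_j$ otherwise. Then $\pi(0,\dots,0)=0$ and $\pi(2,\dots,2)=Q-1$. Moreover, for every prefix $\rho$, each of the pairs
\begin{equation}\label{eq:gray}
(\rho,0,2,\dots,2),\ (\rho,1,2,\dots,2)\qquad\text{and}\qquad(\rho,1,0,\dots,0),\ (\rho,2,0,\dots,0)
\end{equation}
is mapped to two consecutive integers.

Parity and iterated addition have circuits of logarithmic depth, and hence so does $\pi$. Let $\delta_{t,j}$ be the $j$-th Gray digit of the $t$-th coordinate. We can then write each negated label $\neg\chi_t$ as a formula of polynomial size and logarithmic depth in the bits $[\delta_{t,j}\ge1]$ and $[\delta_{t,j}\ge2]$. We take all gates to be NOR gates with one or two inputs, and the root to be a gate.

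\begin{proof}[Proof of Theorem~\ref{thm:ppad}]
The idea is to store the $t$-th coordinate in $b$ switches that all respond to the aspiration level of type $t$. The switches have nested ranges of hysteresis, so that their joint states trace out the Gray code. The formulas read the switches and control the number of attractive nodes, which in turn determines the aspiration levels.

\paragraph{Construction.}
Let $\beta=1/(200(b+1)^2)$ and $\gamma=\beta/100$. Make $70$ copies of the seven formulas, indexed by $r\in[70]$. The free nodes are partitioned into \emph{units}. Each unit has a \emph{home type}, and ``friends'' and ``enemies'' below refer to that type. Units are independent sets unless stated otherwise.

Let $M$ be a large integer, to be chosen later. Each vertex at depth $i$ of each formula becomes a unit of size $10^iM$, which is completely joined to the units of its children. Let $S$ be the total size of these units, and set
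\[
\Lambda=2S/\gamma,\qquad Z=7b\Lambda+S,\qquad W=70Z.
\]
Then $Z=\kappa M$ for a polynomially bounded integer $\kappa$ that does not depend on $M$. We take $M$ to be a multiple of $10\kappa$, and let $\mu=M/(10\kappa)$. There are five kinds of units.
\begin{itemize}
\item \emph{Switches.} For $t\in[7]$ and $j\in[b]$, switch $(t,j)$ is a clique of size $\Lambda$ with home type $t$. Each of its nodes has $B_j=(j+1)\Lambda/(2\gamma)$ stubborn enemies and $2B_j-\Lambda/2$ stubborn friends as neighbors.
\item \emph{Sensors.} These are the leaves of the formulas. A sensor that reads $\delta_{t,j}$ has home type $t$ and is completely joined to switch $(t,j)$. In copy $r$, its \emph{threshold} is $\tau=r\beta$ if it reads $[\delta_{t,j}\ge1]$, and $\tau=1-r\beta$ if it reads $[\delta_{t,j}\ge2]$. Each of its nodes has $4\Lambda$ stubborn enemies and $(8-\tau)\Lambda$ stubborn friends.
\item \emph{Gates.} A gate receives a home type different from those of its children. The root of a formula for $\neg\chi_t$ also avoids type $t$. If the children of a gate have size $M'$, then each node of the gate has $10M'$ stubborn enemies and $21M'$ stubborn friends.
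\item \emph{Flags.} For $t\in[7]$ and $r\in[70]$, flag $(t,r)$ has size $Z$ and home type $t$. Split this flag and the root of the $r$-th formula for $\neg\chi_t$ into $10\kappa$ equal parts each, and join corresponding parts completely. So a flag node has $\mu$ neighbors in the root, and a root node has $M/10$ neighbors in the flag. Each flag node has $10\mu$ stubborn enemies and $21\mu$ stubborn friends.
\item \emph{Reservoirs.} Each type is the home type of an \emph{upper} and a \emph{lower} reservoir, each of size $2W$. Their nodes have $\Lambda$ stubborn enemies, and $(2+\gamma)\Lambda$ or $(2-\gamma)\Lambda$ stubborn friends, respectively.
\end{itemize}
The stubborn neighbors are taken from seven shared pools, one for each type. Every type has $2.5W$ strategic agents.

The ratio $n/M$ is bounded by a polynomial that does not depend on $M$, and every free node has at least $\mu$ stubborn neighbors. So we can choose a polynomially large $M$ for which the game is thick and sufficiently large, and $\eps=n^{-1/5}\le\gamma^2/64$.

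Now fix an $\eps$-equilibrium in which every type has between $2.4W$ and $2.6W$ strategic agents. We show that it encodes a solution.

\paragraph{All agents are at home.}
At every free node, the stubborn friends outnumber all other neighbors. Hence an agent in a unit of another home type has utility less than $1/2$. Suppose that exactly $a$ types have such an agent. The reservoirs of these types have no empty node, since this agent would gain more than $\eps$ by jumping there. These $4aW$ nodes can be occupied only by agents of the same $a$ types, of whom there are at most $2.6aW$. Hence $a=0$.

\paragraph{Aspiration levels.}
The \emph{odds} of a free node are the ratio $f_t/e_t$ for its home type $t$. All odds lie in $[1,3]$, where they are a $16$-Lipschitz function of the utility. Let $\omega_t$ be the smallest odds of an occupied node of home type $t$. By \eqref{eq:jump} and $n^{-1/2}\le\eps$, the following holds for every node of home type $t$:
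\begin{equation}\label{eq:odds}
\text{occupied}\ \Rightarrow\ \text{odds}\ge\omega_t,\qquad\qquad\text{empty}\ \Rightarrow\ \text{odds}\le\omega_t+\gamma^2/2.
\end{equation}
The flags of type $t$ have $W$ nodes in total, and all switches, sensors and gates together have $Z\le0.1W$ nodes. If $\omega_t>2+\gamma$, both reservoirs of type $t$ are empty, and there are too few agents of type $t$. If $\omega_t<2-2\gamma$, both are full, and there are too many. So we can write $\omega_t=2+\gamma\zeta_t$ with $\zeta_t\in[-2,1]$.

\paragraph{Switches.}
Let $y=y_{t,j}$ be the fraction of occupied nodes in switch $(t,j)$. The odds of its nodes are $2+\gamma(2y-1)/(j+1)$, up to an error of at most $S/B_j\le\gamma^2/2$. The error accounts for the sensors and for the node itself. By \eqref{eq:odds},
\begin{equation}\label{eq:switch}
y>0\ \Rightarrow\ \frac{2y-1}{j+1}\ge\zeta_t-\gamma,\qquad\qquad y<1\ \Rightarrow\ \frac{2y-1}{j+1}\le\zeta_t+\gamma.
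\end{equation}
In particular, the switch is full if $\zeta_t<-\frac1{j+1}-\gamma$, and empty if $\zeta_t>\frac1{j+1}+\gamma$.

Call the switch \emph{critical} if $0<y<71\beta$ or $1-71\beta<y<1$. For $j<j'\le b$ we have $\frac1{j+1}-\frac1{j'+1}>200\beta$. In the first case of the definition, \eqref{eq:switch} gives $\zeta_t<-\frac1{j+1}+72\beta$, so all switches $(t,j')$ with $j'>j$ are full. In the second case, $\zeta_t>\frac1{j+1}-72\beta$, so they are all empty. It follows that each type has at most one critical switch.

For each copy $r$, define digits and a grid point $q^r$ by
\[
\delta^r_{t,j}=[y_{t,j}\ge r\beta]+[y_{t,j}\ge1-r\beta],\qquad q^r_t=\pi(\delta^r_{t,1},\dots,\delta^r_{t,b}).
\]
Only the digit of a critical switch can depend on $r$. By the previous paragraph, the two possible digit strings then form one of the pairs in \eqref{eq:gray}. Hence the points $q^1,\dots,q^{70}$ have $\ell_\infty$-diameter at most $1$.

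Call copy $r$ \emph{clean} if every $y_{t,j}$ is at distance at least $\beta/3$ from both $r\beta$ and $1-r\beta$. Only a critical switch can violate this condition, and it does so for at most one $r$. So at most $7$ copies are not clean.

\paragraph{Formulas.}
The odds of a sensor with threshold $\tau$ are $2+(y-\tau)/4$, where $y$ refers to its switch, up to an error of at most $\gamma$ caused by its parent. In a clean copy, $|y-\tau|/4\ge\beta/12>8\gamma$. By \eqref{eq:odds}, the sensor is then full if $y\ge\tau$, and empty otherwise.

Consider a gate whose children have size $M'$. Each of its nodes has $M'/100$ neighbors in the parent gate or in the flag. If all children are empty, its odds are at least $21/10.01>2.09$, so it is full. If some child is full, its odds are at most $21/11<1.91$, so it is empty. In the same way, a flag is full if its root is empty, and empty if its root is full. By induction, in a clean copy $r$ the flag $(t,r)$ is full if $\chi_t(q^r)=1$, and empty if $\chi_t(q^r)=0$.

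\paragraph{Decoding.}
Suppose that $\chi_t(q^r)=0$ for all clean $r$. Then the flags of type $t$ hold at most $7Z=0.1W$ agents, so the reservoirs of type $t$ hold at least $2.2W$. Thus the lower reservoir is not empty, which gives $\zeta_t\le-1$. All switches of type $t$ are then full, so $q^r_t=Q-1$ and $\chi_t(q^r)=1$ for all $r$. This is a contradiction.

Suppose that $\chi_t(q^r)=1$ for all clean $r$. Then the flags of type $t$ hold at least $0.9W$ agents, so the reservoirs hold at most $1.7W$. Thus the upper reservoir has an empty node, which gives $\zeta_t\ge1-\gamma$. All switches of type $t$ are then empty, so $q^r_t=0$ and $\chi_t(q^r)=0$ for all $r$. This is again a contradiction.

Hence no label is constant on the points $q^r$, and these points form a solution.
\end{proof}

\section{Variants and Extensions}\label{sec:variants}
Theorems~\ref{thm:main} and~\ref{thm:algorithm} carry over to several other models from the literature.

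\subsection{Schelling games with tolerance thresholds}
Suppose that each agent is content once the fraction of friends in her neighborhood reaches a personal threshold. More generally, let her utility be any nondecreasing function of this fraction. A profitable jump in such a game is also profitable in ours. Hence both theorems hold without change, and one configuration works for all choices of thresholds at once.

\subsection{Schelling games with enemy aversion}
Elkind et al.\ \cite{EGISV19} also consider the utility $(f+1)/(f+e+1)$, where an agent with $f$ friends and $e$ enemies as neighbors counts herself as a friend. For this utility, replace $f_t$ by $f_t+1$ and $\Delta$ by $\Delta+1$ throughout the proof, and add $\sum_tw_tN_t(x)$ to $\Phi_\xi$. This amounts to giving every free node one more edge, which leads to a friend of its occupant. The upper bound in \eqref{eq:jump} remains valid, and so do all steps of the proof. Thus both theorems hold with $\Delta+1$ in place of $\Delta$.

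\subsection{Schelling games with swaps}
In a \emph{swap game} \cite{A21} all nodes are occupied. A configuration is a \emph{swap equilibrium} if no two strategic agents both gain by exchanging their nodes. Swap equilibria, too, may fail to exist on trees.

\begin{theorem}\label{thm:swap}
Consider a $k$-typed swap game whose topology is $s$-separable and whose free nodes have degrees between $1$ and $\Delta$. It has a swap equilibrium after the types of $O(k\Delta^2\sigma)$ strategic agents are changed. Under the assumption of Theorem~\ref{thm:algorithm}, this equilibrium can be computed in time $n^{O(k)}$.
\end{theorem}

\begin{proof}
Assume that $p_k>0$, and let type $k$ play the role of the empty nodes, so that $N$ and $p$ record only the first $k-1$ types. Let $\xi\in[-2,2]^{k-1}$ and $\xi_k=0$. Write $d_v$ for the degree of $v$. Let $\Phi_\xi(x)$ be the number of edges that have a free endpoint and join two friends, plus $\sum_{v\in U}\xi_{x_v}d_v$. A step of local search now changes the type of one free node. We call $x$ $\xi$-stable if no such step increases $\Phi_\xi$ by more than $2\lambda$.

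We verify the three parts of Lemma~\ref{lem:stable}. Suppose that an agent of type $t$ at $u$ and an agent of type $t'$ at $v$ both gain by swapping. Then $h_t(v,x)-h_t(u,x)$ and $h_{t'}(u,x)-h_{t'}(v,x)$ are both positive, so their sum is at least $2/(d_ud_v)$. On the other hand, stability gives
\[
h_{t'}(u,x)+\xi_{t'}-h_t(u,x)-\xi_t\le\frac{2\lambda}{d_u},\qquad h_t(v,x)+\xi_t-h_{t'}(v,x)-\xi_{t'}\le\frac{2\lambda}{d_v}.
\]
So the sum is at most $4\lambda\Delta/(d_ud_v)<2/(d_ud_v)$, a contradiction. Next, if $\xi_t=-2$, then changing a node $v$ from type $t$ to type $k$ increases $\Phi_\xi$ by at least $d_v>2\lambda$. Hence type $t$ is absent from the free nodes. Likewise, if $\xi_t=2$, then type $k$ is absent.

Lemma~\ref{lem:fixed} and inequality \eqref{eq:lip} follow as before. In Lemma~\ref{lem:patch}, edge values lie in $[0,1]$ and shares range over intervals of length $O(\Delta)$, so the loss is $O(k\Delta\sigma)$. One step changes the penalty term of $\Psi$ by at most $2\lambda$, so local search on $\Psi$ ends at a $\xi$-stable configuration. The procedure in the proof of Theorem~\ref{thm:main} therefore works with $D=O(k\Delta\sigma/\lambda)=O(k\Delta^2\sigma)$, and with the same running time.
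\end{proof}

\section{Conclusions}\label{sec:conclusions}
On bounded-degree topologies that resemble maps, the non-existence and intractability of equilibria depend on prescribing the population exactly. A vanishing change of the population yields an exact equilibrium that can be computed efficiently. When neighborhoods are large, approximate equilibria exist on every topology, but finding them is intractable even for a constant number of types.

The main case that our results leave open is that of bounded-degree graphs without small separators. We do not know whether every game on such a graph has an assignment that is stable outside $o(n)$ nodes. We also have no lower bound showing that the number of removed agents must grow with $n$ when $k$ and $\Delta$ are fixed. On the computational side, it would be interesting to know whether Theorem~\ref{thm:ppad} holds for two types, or for a constant error.

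\appendix
\section{Proof of Lemma~\ref{lem:shallow}}
We reduce the depth by including transcripts of the computation in the points. Rubinstein \cite{R16} uses a similar device for {\sc End-of-Line}.

Let $\psi$ be a two-dimensional instance on a grid of side $Q_0$. Suppose that it is computed by a circuit with gates $g_1,\dots,g_m$ of fan-in at most two, listed in topological order, two of which are the outputs. For a grid point $z$, let $T(z)$ be the integer with binary digits $1,g_1(z),\dots,g_m(z),1$, starting from the most significant. Note that $T(z)$ and $T(z)-1$ differ only in the last digit.

Given $z$ and an integer $a$, we can decide whether $a\ge T(z)$ in logarithmic depth. This is clear unless $a$ has exactly $m+2$ digits. In that case, check in parallel whether each digit of $a$ that corresponds to a gate is consistent with $z$ and the earlier digits of $a$, and whether the last digit is $1$. If all checks succeed, then $a=T(z)$. Otherwise the first failing digit is the first one where $a$ differs from $T(z)$, and $a>T(z)$ if and only if this digit is $1$.

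Let $Q$ be the least power of $3$ with $Q\ge\max\{8Q_0,2^{m+2}\}$. Write a point of $\{0,\dots,Q-1\}^7$ as $(q_1,q_2,a_1,\dots,a_5)$. It determines five sample points $z^1,\dots,z^5$ of the original grid, namely
\[
z^\ell_i=\min\big\{Q_0-1,\ \lfloor(q_i+\ell)/8\rfloor\big\}\qquad(i=1,2).
\]
These samples have $\ell_\infty$-diameter at most $1$. We define the labels as follows.
\begin{itemize}
\item For $\ell\in[5]$, let $\chi_{2+\ell}=1$ if and only if $a_\ell\ge T(z^\ell)$.
\item For $i\in\{1,2\}$, let $\chi_i=0$ if $q_i=0$, and $\chi_i=1$ if $q_i=Q-1$. Otherwise, let $\chi_i$ be the majority of the five digits of $a_1,\dots,a_5$ in the position of the output gate for $\psi_i$.
\end{itemize}
This labeling satisfies the boundary conditions and can be computed in logarithmic depth.

Let $X$ be a solution for $\chi$. Each of $q_1$ and $q_2$ takes at most two consecutive values on $X$, and so changes at most one of the five samples. Hence at least three indices $\ell$ are \emph{good}, in the sense that $z^\ell$ is constant on $X$. For a good $\ell$, the label $\chi_{2+\ell}$ is not constant on $X$, so $a_\ell\in\{T(z^\ell)-1,\,T(z^\ell)\}$ throughout $X$. Thus $a_\ell$ reports $\psi(z^\ell)$ correctly throughout $X$.

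Suppose that, for some $i$, the label $\psi_i(z^\ell)$ has the same value $c$ for all good $\ell$. Then the majority in the definition of $\chi_i$ equals $c$ throughout $X$. If $X$ contains a point with $q_i=0$, then the good samples have $z^\ell_i=0$, so $c=0$. If it contains a point with $q_i=Q-1$, then they have $z^\ell_i=Q_0-1$, so $c=1$. In all cases $\chi_i$ is constant on $X$, a contradiction. Therefore the good samples form a solution for $\psi$. \hfill$\qed$

\end{document}
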